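\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\borel}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spc}{sp}

\begin{document}

\title{Recovering a Riemannian Manifold and a Measure from the Persistent Homology of Diffusion Fr\'echet Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hang, M\'emoli and Mio summarized a probability measure on a closed Riemannian manifold by a path of persistence diagrams, obtained from its Fr\'echet functions for the diffusion distances, and proved that the path is stable. We prove that, for the usual order $p=2$, it is generically a complete invariant. We describe a class of manifolds, containing a residual set of smooth metrics on every closed manifold of dimension at least two, within which the path determines the manifold, the metric and the measure. The only assumption on the measure is that it is not a point mass. One endpoint of one bar, observed along any sequence of scales tending to infinity, is enough. Within the same class, a manifold is also determined by the maximum of its heat kernel as a function of time. The proof includes an inverse spectral theorem valid for all closed manifolds: the eigenvalues and the Taylor series of the eigenfunctions at a single point determine the manifold.
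\end{abstract}

\section{Introduction}

This paper asks how much of a metric measure space survives in a topological summary of it. A stability theorem guarantees that nearby spaces have nearby summaries, but so does a constant summary. To know that a summary is informative, one needs a converse. We prove one for the multi-scale descriptor introduced by Hang, M\'emoli and Mio in \cite{hmm}.

Let $M$ be a closed, connected Riemannian manifold with heat kernel $K_t$, and let $\alpha$ be a Borel probability measure on $M$. The diffusion distance at scale $t>0$ and the associated Fr\'echet function (cf.\,\cite{coifman,diaz}) are
\begin{equation} \label{E:frechet}
d_t(x,y)=\|K_t(x,\cdot)-K_t(y,\cdot)\|_{L^2(M)}\,, \qquad
V_t(x)=\int_M d_t^2(x,y)\,d\alpha(y)\,.
\end{equation}
The descriptor of \cite{hmm}, of order $p=2$, is the path $t\mapsto\gamma_\alpha^i(t)$, where $\gamma^i_\alpha(t)$ is the persistence diagram in degree $i$ of the sublevel sets of $\sqrt{V_t}$, trimmed at the maximum of this function. It is shown there that the path depends continuously on $\alpha$ in the Wasserstein distance.

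A diagram records critical values and forgets where they are attained. For a Morse function it is a finite list of numbers, so one might expect the path to retain little of $M$ or $\alpha$. We show that generically it retains everything. We define a class of \emph{spectrally generic} manifolds by explicit conditions on eigenvalues and eigenfunctions, and prove that it contains a residual set of smooth metrics on every closed manifold of dimension at least two (Theorem \ref{T:generic}). Let $M$ and $M'$ belong to this class, and let $\alpha$ and $\alpha'$ be any probability measures on them other than point masses. Our main result, Theorem \ref{T:complete}, states that either an isometry $M\to M'$ carries $\alpha$ to $\alpha'$, or there is a constant $C$ such that
\begin{equation} \label{E:main}
\max_i\, d_B\big(\gamma^i_\alpha(t),\gamma^i_{\alpha'}(t)\big)\geq e^{-Ct}
\qquad\text{for every } t\geq C\,.
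\end{equation}
Here $d_B$ is the bottleneck distance. The manifolds are not assumed to have the same topology or dimension, the metrics need not be analytic, and the measures may be singular. For instance, the descriptor of a finite data set with at least two points determines both the data and the manifold on which they lie. On a fixed manifold in the class, the continuous map of \cite{hmm} is a topological embedding away from the point masses.

Some condition on the metric is needed. On the square torus $\real^2/2\pi\mathbb{Z}^2$, consider the measures $(1+\cos k\cdot x)\,dx/4\pi^2$ for $k=(1,8)$ and $k=(4,7)$. Both vectors have squared length $65$, so in both cases
\[
V_t(x)=2K_{2t}(0,0)-\frac{1+e^{-130t}\cos k\cdot x}{2\pi^2}\,.
\]
Both vectors are primitive, so an element of $SL_2(\mathbb{Z})$ carries one function to the other, and the two paths coincide in all degrees. No isometry relates the measures, since isometries can only permute the entries of $k$ and change their signs. Similarly, Milnor's isospectral flat tori \cite{milnor}, with their uniform measures, have equal constant Fr\'echet functions.

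The reason for the positive result is that a critical value depends non-linearly on the function. The function $V_t$ is a superposition of modes that decay at rates given by the eigenvalues of $M$. A critical value of $V_t$ also contains terms that decay at integer combinations of these rates. When the eigenvalues are rationally independent, all such terms can be told apart. Their coefficients encode the Taylor series of every mode at one point of $M$, and we show that these series determine $M$ and $\alpha$. The principle that non-linear interactions supply extra information in an inverse problem is familiar from the work of Kurylev, Lassas and Uhlmann \cite{klu}, in a quite different setting.

Earlier injectivity theorems for persistent homology use much larger families of diagrams or concern special spaces. The persistent homology transform determines a constructible subset of Euclidean space from diagrams indexed by all directions \cite{tmb,glm,cmt}, and so requires an embedding. For intrinsic summaries, Oudot and Solomon proved generic injectivity for metric graphs, using one diagram for each base point \cite{os}. Maria, Oudot and Solomon obtained approximate injectivity for more general spaces by applying the Euclidean transform to a spectral embedding \cite{mos}. Solomon, Wagner and Bendich recover a finite metric space from the diagrams of its labeled subsets \cite{swb}, and Beers et al.\ identify generic Euclidean point clouds whose critical edges form a globally rigid graph \cite{beers}. Distributions of diagrams of random samples give another family of stable invariants \cite{bgmp,gm}. To our knowledge, no single one-parameter family of intrinsic diagrams was known to determine a generic Riemannian manifold, with or without a measure.

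The method also applies to the heat kernel signature $x\mapsto K_t(x,x)$, whose persistent homology is used in shape analysis \cite{dey}. Sun, Ovsjanikov and Guibas showed that a homeomorphism that preserves this signature at all points and times is an isometry, if the spectrum is simple \cite{sog}. We show that, among spectrally generic manifolds, the function $t\mapsto\max_x K_t(x,x)$ already determines the manifold. Our last step belongs to inverse spectral theory. By the boundary control method of Belishev and Kurylev \cite{bk}, a closed manifold is determined by its eigenvalues and the restrictions of its eigenfunctions to an open set (cf.\,\cite{kkl,hlos}). We replace the open set by a single point.

Section \ref{S:generic} defines spectrally generic manifolds and proves that they are generic. Section \ref{S:signals} extracts Taylor series from the endpoint of a bar, and Section \ref{S:point} shows that these series determine the geometry. The reconstruction theorems are assembled in Section \ref{S:main}, and Section \ref{S:final} discusses their limitations.

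\section{Spectrally Generic Manifolds} \label{S:generic}

All manifolds in this paper are smooth, closed, connected, and of dimension at least two. We write $n=\dim M$ and $\Delta=\dv\nabla$. The eigenvalues of $-\Delta$, repeated by multiplicity, are $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, and $\{\varphi_j\}$ is a corresponding real orthonormal basis of eigenfunctions, with $\varphi_0>0$. Objects attached to a second manifold $M'$ carry a prime. We regard Hessians as self-adjoint endomorphisms, and we denote the critical set of $\varphi_1$ by $Z$.

\subsection{The Genericity Conditions}

\begin{definition} \label{D:generic}
A Riemannian manifold is spectrally generic if the following hold.
\begin{itemize}
\item[(G1)] The numbers $\lambda_1,\lambda_2,\ldots$ are linearly independent over $\mathbb{Q}$. In particular, they are distinct.
\item[(G2)] The function $\varphi_1$ is Morse and $|\varphi_1|$ is injective on $Z$. For each $z\in Z$, the Hessian $H_z=\nabla^2\varphi_1(z)$ is not a multiple of the identity.
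\item[(G3)] For each $z\in Z$, any $n$ of the vectors $p_j=\nabla\varphi_j(z)$, $j\geq2$, are linearly independent. Moreover, for each $j\geq 2$, $\ip{p_j}{H_z^{-1}p_j}\neq0$ and $p_j$ is not an eigenvector of $\nabla^2\varphi_j(z)$.
\end{itemize}
\end{definition}

The conditions are unchanged if each $\varphi_j$ is multiplied by a non-zero constant.

\begin{lemma} \label{L:rigid}
The only isometry of a spectrally generic manifold is the identity.
\end{lemma}
\begin{proof}
An isometry $h$ satisfies $\varphi_j\circ h=\pm\varphi_j$ for all $j$. By (G2), it fixes each $z\in Z$. Every $p_j$ is then an eigenvector of $dh_z$ with eigenvalue $\pm1$. Some $n$ of them share an eigenvalue, so $dh_z=\pm I$. If $dh_z=-I$, then $\varphi_2$ is odd in normal coordinates at $z$, and $\nabla^2\varphi_2(z)=0$ contradicts (G3). Hence $dh_z=I$ and $h$ is the identity.
\end{proof}

\subsection{Perturbation of Spectral Data}

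We show that, at a dense set of metrics, finitely many eigenvalues and jets of eigenfunctions can be varied independently. Rational independence of eigenvalues is known for generic Euclidean domains \cite{ps}. Our argument adapts Henry's method of rapidly oscillating solutions \cite{henry}.

Spaces of metrics carry the $C^\infty$ topology. Fix $J\geq1$. By a theorem of Uhlenbeck \cite{uhlenbeck}, the open set of metrics for which $\lambda_1,\ldots,\lambda_J$ are simple and $\varphi_1$ is Morse is dense. An eigenfunction cannot vanish to infinite order. Thus, for each such metric, there are a neighborhood $\mathcal{O}$ within that set, an open ball $\Omega\subset M$ and an integer $r\geq2$ with the following property: for all $g\in\mathcal{O}$, the set $Z$ misses $\overline\Omega$, and none of $\varphi_1,\ldots,\varphi_J$ has zero $r$-jet at a point of $Z$.

For $g\in\mathcal{O}$, let $\mathcal{G}(g)$ be the space of tuples $G=(G_1,\ldots,G_J)$ of distributions such that each $\ell_j=(\Delta+\lambda_j)G_j$ is supported in $Z$ and has order at most $r$. Let $R_j$ be the operator that inverts $\Delta+\lambda_j$ on $\varphi_j^\perp$ and annihilates $\varphi_j$. The elements of $\mathcal{G}(g)$ are given by
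\begin{equation} \label{E:green}
G_j=R_j\ell_j+q_j\varphi_j\,,\qquad \ell_j(\varphi_j)=0\,,\quad q_j\in\real\,.
\end{equation}
Hence $\mathcal{G}(g)$ has constant finite dimension. By the perturbation theory of simple eigenvalues, \eqref{E:green} provides local frames whose restrictions to $\overline\Omega$ depend smoothly on $g$. On $\Omega$, define
\[
T=\sum_{j=1}^J d\varphi_j\odot dG_j\,,\qquad
S_k=\sum_{j=1}^J\lambda_j^k\,\varphi_jG_j\,,\qquad
E=(n-2)T-S_1g\,,
\]
where $a\odot b=(a\otimes b+b\otimes a)/2$. These are linear functions of $G\in\mathcal{G}(g)$. We also recall that the derivative of the Laplacian in the direction of a symmetric tensor $\dot g$ is
\begin{equation} \label{E:variation}
\dot\Delta u=-\dv(\dot g\,\nabla u)+\tfrac12\ip{\nabla\tr\dot g}{\nabla u}\,.
\end{equation}

\begin{lemma} \label{L:relation}
For all $g$ in a dense subset of $\mathcal{O}$, if $G\in\mathcal{G}(g)$ and $E(G)=0$, then every $G_j$ is supported in $Z$.
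\end{lemma}
\begin{proof}
The ranks of the linear maps $E,S_1,\ldots,S_J$ are bounded, lower semicontinuous functions of $g$, so they are locally constant on a dense open set. Fix $g$ in this set. We claim that
\begin{equation} \label{E:kernels}
\ker E\subseteq\ker S_1\subseteq\cdots\subseteq\ker S_J\,.
\end{equation}
The lemma follows from this claim. Indeed, the matrix $(\lambda_j^k)_{1\leq j,k\leq J}$ is invertible, so $E(G)=0$ implies $\varphi_jG_j=0$ on $\Omega$ for each $j$. By unique continuation, $G_j$ vanishes on the connected set $M\setminus Z$.

Let $\Psi$ be one of the maps in \eqref{E:kernels}, and suppose that $\Psi(G)=0$. For $\omega\in C_c^\infty(\Omega)$, set $g_s=e^{2s\omega}g$. Since the rank is constant, $G$ extends to a smooth family $G(s)\in\mathcal{G}(g_s)$ annihilated by $\Psi$. Let $u$ denote either $\varphi_j$ or $G_j$, and use a dot for the derivative at $s=0$. By \eqref{E:variation},
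\[
\dot\Delta u=2\lambda_j\omega u+(n-2)\ip{\nabla\omega}{\nabla u}\,.
\]
The distribution $(\Delta+\lambda_j)\dot u+\dot\Delta u+\dot\lambda_ju$ is supported in $Z$ and has order at most $r+1$. Therefore $\dot u=-R_j\dot\Delta u$, modulo a finite-dimensional space that does not depend on $\omega$. Let $\delta\Psi(\omega)$ be the result of differentiating the formula for $\Psi$ by the product rule and substituting $2\omega g$ for $\dot g$, zero for $\dot\lambda_j$, and $-R_j\dot\Delta u$ for each $\dot u$. The true derivative is zero, so the linear map $\omega\mapsto\delta\Psi(\omega)$ has finite rank. We extend it to complex $\omega$.

Given $x\in\Omega$ and a unit vector at $x$, choose a smooth function $\rho$ near $x$ with $|\nabla\rho|=1$, such that $N=\nabla\rho$ equals that vector at $x$. Then $\nabla_NN=0$. Take $\omega=\chi e^{i\tau\rho}$, where $\chi$ is a cutoff equal to $1$ near $x$, and let $\tau\to\infty$. The identity
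\[
e^{-i\tau\rho}(\Delta+\lambda_j)(e^{i\tau\rho}b)
=-\tau^2b+i\tau(2N+\Delta\rho)b+(\Delta+\lambda_j)b
\]
lets us solve $(\Delta+\lambda_j)(e^{i\tau\rho}b)=-\dot\Delta u$ recursively, to any order in $1/\tau$, with $b$ supported in the support of $\chi$. The component of $e^{i\tau\rho}b$ along $\varphi_j$ is $O(\tau^{-\infty})$. We obtain an asymptotic expansion of $-R_j\dot\Delta u$ that may be differentiated term by term. Near $x$, it reads
\begin{equation} \label{E:wkb}
-R_j\dot\Delta u=e^{i\tau\rho}\left(\frac{i(n-2)Nu}{\tau}
+\frac{2\lambda_ju-(n-2)(2N+\Delta\rho)Nu}{\tau^2}+O(\tau^{-3})\right).
\end{equation}
If a family of the form $e^{i\tau\rho}(b+O(1/\tau))$, with $b$ independent of $\tau$, stays in a finite-dimensional space, then $b=0$. This is because the family tends to zero weakly in $L^2$, hence strongly.

First let $\Psi=E$. For a unit vector field $Y\perp N$, \eqref{E:wkb} gives
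\[
\delta E(\omega)(Y,Y)=e^{i\tau\rho}\big(-2S_1+O(1/\tau)\big)\,.
\]
Thus $S_1=0$. Next let $\Psi=S_k$, so that $S_k=0$ and $NS_k=0$. Then \eqref{E:wkb} gives
\[
\tau^2\,\delta S_k(\omega)=e^{i\tau\rho}\Big(4S_{k+1}
-2(n-2)\sum_j\lambda_j^k\big(G_jN^2\varphi_j+\varphi_jN^2G_j\big)+O(1/\tau)\Big)\,.
\]
The leading coefficient must vanish, and $N^2u=\ip{(\nabla^2u)N}{N}$. Summing as $N(x)$ runs through an orthonormal basis, we get $8(n-1)S_{k+1}(x)=0$. This proves \eqref{E:kernels}.
\end{proof}

\begin{theorem}[Genericity] \label{T:generic}
On every closed, connected manifold of dimension $n\geq2$, the spectrally generic metrics form a residual set.
\end{theorem}
\begin{proof}
Fix $J$ and a non-zero integer linear form in $\lambda_1,\ldots,\lambda_J$. Consider the metrics for which these eigenvalues are simple, the form does not vanish, and (G2) and (G3) hold for indices up to $J$. They form an open set, and it suffices to show that this set is dense. We may start from a metric $g$ as in Lemma \ref{L:relation}.

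Use normal coordinates at each $z\in Z$. Let $Cu$ be the list of derivatives $\partial^\kappa u(z)$ with $z\in Z$, $|\kappa|\leq r$ and $\kappa_n\leq1$. For small symmetric tensors $\dot g$ compactly supported in $\Omega$, and scalars $c_j$, consider the map
\begin{equation} \label{E:submersion}
(\dot g,c_1,\ldots,c_J)\mapsto\big(\lambda_j(g+\dot g),\ c_j\,C\varphi_j(g+\dot g)\big)_{j=1}^J\,.
\end{equation}
We show that its differential at $(0,1,\ldots,1)$ is onto. A functional that annihilates the image consists of numbers $q_j$ and linear combinations $\ell_j$ of the entries of $C$. Varying $c_j$ gives $\ell_j(\varphi_j)=0$. Define $G$ by \eqref{E:green}. From $(\Delta+\lambda_j)\dot\varphi_j=-\dot\Delta\varphi_j-\dot\lambda_j\varphi_j$, \eqref{E:variation} and integration by parts,
\[
0=\sum_j\big(q_j\dot\lambda_j+\ell_j(\dot\varphi_j)\big)
=-\sum_j\ip{G_j}{\dot\Delta\varphi_j}
=-\int_\Omega\big\langle\dot g,\ T-\tfrac12(\tr T-S_1)g\big\rangle\,.
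\]
Hence $T=\frac12(\tr T-S_1)g$ on $\Omega$. Taking traces gives $(n-2)\tr T=nS_1$, and so $E(G)=0$. By Lemma \ref{L:relation}, each $G_j$ is supported in $Z$. If $G_j$ were non-zero at some $z$, the top-order symbol of $\ell_j=(\Delta+\lambda_j)G_j$ at $z$ would be a non-zero multiple of $|\xi|^2$. This is impossible, because that symbol has degree at most one in $\xi_n$. Thus $G=0$ and the functional vanishes.

Apply the implicit function theorem to a finite-dimensional space of tensors $\dot g$. All nearby values of \eqref{E:submersion} are attained by small perturbations, and these leave the metric unchanged near $Z$. Hence we can make arbitrary small changes in $\lambda_1,\ldots,\lambda_J$ and, up to one constant factor for each $j$, in the $2$-jets of the $\varphi_j$ on $Z$. The only constraint is $\tr\nabla^2\varphi_j=-\lambda_j\varphi_j$. We keep $\nabla\varphi_1=0$ on $Z$, so that $Z$ remains the critical set of the Morse function $\varphi_1$. On the resulting space of data, each of the finitely many required conditions fails only on a proper algebraic subset. This proves density.
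\end{proof}

\section{Topology of Diffusion Signals} \label{S:signals}

Homology has coefficients in an arbitrary fixed field. For a continuous function $f$ on $M$, let $PD_i^\ast(f)$ be the persistence diagram of the cone on $f$, as defined in \cite{hmm}. By \cite[Section 3.2]{hmm}, it is obtained from the barcode of the sublevel sets of $f$ by cutting all bars at $\max f$, except for one infinite bar in degree zero. We use three of its properties.
\begin{itemize}
\item[(P1)] $d_B(PD_i^\ast(f),PD_i^\ast(\tilde f))\leq\|f-\tilde f\|_\infty$ \cite[Section 3.1]{hmm}.
\item[(P2)] Composing $f$ with a strictly increasing continuous function applies that function to the finite coordinates of the diagram.
\item[(P3)] For $i\geq1$, all coordinates lie in $[\min f,\max f]$. If $f$ is smooth, they are critical values of $f$.
\end{itemize}

\subsection{Signals and Critical Branches}

It is convenient to treat several functions derived from the heat kernel together. Let $\borel(M)$ be the space of Borel probability measures on $M$.

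\begin{definition} \label{D:signal}
Let $\alpha\in\borel(M)$ and $a_j=\int\varphi_j\,d\alpha$. A diffusion signal of $\alpha$ is a family of functions
\[
V_t=\sum_{j\geq1}e^{-2\lambda_jt}f_j\,,\qquad f_j=(\varphi_j-a_j)^2+v_j\,,
\]
where the constants $v_j$ satisfy $0\leq v_j\leq\|\varphi_j\|_\infty^2$. We write $\gamma^i_\alpha(t)=PD_i^\ast(\sqrt{V_t})$.
\end{definition}

\noindent{\em Example.} Recall that $K_t(x,y)=\sum_j e^{-\lambda_jt}\varphi_j(x)\varphi_j(y)$. If $v_j$ is the variance of $\varphi_j$ with respect to $\alpha$, then $V_t$ is the Fr\'echet function \eqref{E:frechet}, and $\gamma_\alpha^i$ is the descriptor of \cite{hmm}. If all $v_j=0$, then $\sqrt{V_t}$ is the kernel distance to $\alpha$, in the sense of \cite{pwz}, for the kernel $K_{2t}$. If in addition $\alpha$ is the normalized volume, then $V_t(x)=K_{2t}(x,x)-1/\vol(M)$.

\medskip

Assume that $M$ is spectrally generic. Put $\mu_j=2(\lambda_j-\lambda_1)$ for $j\geq2$, and
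\[
W_t=e^{2\lambda_1t}V_t=f_1+\sum_{j\geq2}e^{-\mu_jt}f_j\,.
\]
Each $C^k$ norm of $f_j$ grows at most polynomially in $\lambda_j$, so $W_t\to f_1$ in $C^\infty$ as $t\to\infty$. The critical points of $f_1$ are the points of the level set $\{\varphi_1=a_1\}$, where $f_1$ attains its minimum $v_1$, and the points of
\[
Z_\alpha=\{z\in Z\,|\,\varphi_1(z)\neq a_1\}\,.
\]
At $z\in Z_\alpha$, the Hessian of $f_1$ is $H=2(\varphi_1(z)-a_1)H_z$, which is invertible. For large $t$, the function $W_t$ therefore has a unique critical point near $z$. We denote the critical value by $c_z(t)$ and call $c_z$ a {\em critical branch}. By compactness, for each $\delta>0$ and all large $t$,
\begin{equation} \label{E:branches}
\text{every critical value of $W_t$ above $v_1+\delta$ is $c_z(t)$ for some $z\in Z_\alpha$.}
\end{equation}
For functions of $t$, we write $c\approx c'$ if there is a sequence $t_k\to\infty$ such that $c(t_k)-c'(t_k)=O(e^{-Rt_k})$ for every $R>0$.

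\begin{lemma} \label{L:bar}
Let $V$ and $V'$ be diffusion signals of $\alpha$ and $\alpha'$ on spectrally generic manifolds $M$ and $M'$, with $\lambda_1\leq\lambda_1'$. Suppose that $\alpha$ is not a point mass and that $d_B(\gamma_\alpha^{n-1},\gamma_{\alpha'}^{n-1})\approx0$. Then $\lambda_1=\lambda_1'$, and $c_z\approx c'_{z'}$ for some $z\in Z_\alpha$ and $z'\in Z'_{\alpha'}$.
\end{lemma}
\begin{proof}
By (G2), $\varphi_1$ has a unique maximum point and a unique minimum point. Since $\alpha$ is not a point mass, $\min\varphi_1<a_1<\max\varphi_1$, and both points are strict local maxima of $f_1$. Label them $x_1,x_2$ so that $f_1(x_1)\leq f_1(x_2)$, and let $\Gamma$ be a small sphere around $x_1$. The class of $\Gamma$ in $H_{n-1}(M\setminus\{x_1,x_2\})$ is non-zero. This follows from the exact sequence of the pair $(M\setminus\{x_2\},M\setminus\{x_1,x_2\})$, because $H_n(M\setminus\{x_2\})=0$. For $\max_\Gamma f_1\leq s<f_1(x_1)$, the set $\{f_1\leq s\}$ contains $\Gamma$ and misses both points. Hence $PD_{n-1}^\ast(f_1)$ contains a point $(b_1,b_2)$ with $v_1\leq b_1<b_2<\infty$.

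By (P1) and (P2), the rescaled diagram $e^{\lambda_1t}\gamma_\alpha^{n-1}(t)=PD^\ast_{n-1}(\sqrt{W_t})$ contains a point that tends to $(\sqrt{b_1},\sqrt{b_2})$. Along the given sequence $t_k$, this point lies within $O(e^{-Rt_k})$ of a point of $e^{\lambda_1t_k}\gamma_{\alpha'}^{n-1}(t_k)$, for every $R$. By (P3), the coordinates of the latter are $O(e^{(\lambda_1-\lambda_1')t_k})$. As $b_2>0$, we get $\lambda_1=\lambda_1'$.

The squares of the coordinates of these two points are thus critical values of $W_{t_k}$ and $W'_{t_k}$, respectively. In particular, $b_1\geq v_1'$. The squared death coordinates tend to $b_2>\max(v_1,v_1')$, so by \eqref{E:branches} they lie on critical branches. Along a subsequence, the branches do not depend on $k$.
\end{proof}

\subsection{The Expansion of a Critical Branch}

Fix $z\in Z_\alpha$. For $s=(s_2,\ldots,s_J)$ near zero, let $x(s)$ be the critical point of $f_1+\sum s_jf_j$ near $z$, and let $F(s)$ be the critical value. These are smooth functions of $s$, defined compatibly for different $J$. Differentiation gives
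\begin{equation} \label{E:legendre}
\partial_jF(s)=f_j(x(s))\,,\qquad
\partial_jx(0)=-H^{-1}\nabla f_j\,,\qquad
\partial_i\partial_jF(0)=-\ip{\nabla f_i}{H^{-1}\nabla f_j}\,,
\end{equation}
with gradients evaluated at $z$. Write $\sum_mF_ms^m$ for the Taylor series of $F$ at zero, where $m=(m_j)_{j\geq2}$ runs over the finitely supported sequences of non-negative integers.

\begin{lemma} \label{L:expansion}
For every $R>0$, as $t\to\infty$,
\[
c_z(t)=\sum_{m\cdot\mu<R}F_m\,e^{-(m\cdot\mu)t}+O(e^{-Rt})\,.
\]
The sum is finite and its exponents are distinct.
\end{lemma}
\begin{proof}
Choose $J$ with $\mu_{J+1}>R$. The terms of $W_t$ with $j>J$ add up to $O(e^{-Rt})$ in $C^2$, so they change the non-degenerate critical value by $O(e^{-Rt})$. Now apply Taylor's formula to $F(e^{-\mu_2t},\ldots,e^{-\mu_Jt})$. The last statement holds because the $\mu_j$ are positive, tend to infinity, and are rationally independent.
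\end{proof}

For smooth functions defined near $0\in\real^n$, we write $u\equiv u'$ if they have the same Taylor series at $0$.

\begin{proposition} \label{P:jets}
Let $V$ and $V'$ be diffusion signals on spectrally generic manifolds. Suppose that $\lambda_1=\lambda_1'$ and $c_z\approx c'_{z'}$. Then $\lambda_j=\lambda_j'$ for all $j$, and $M$ and $M'$ have the same dimension and volume. Moreover, there are charts centered at $z$ and $z'$ in which $f_j\equiv f_j'$ for all $j\geq1$.
\end{proposition}
\begin{proof}
The expansions of $c_z$ and $c'_{z'}$ in Lemma \ref{L:expansion} agree term by term. Otherwise, $c_z-c'_{z'}$ would be asymptotic to a non-zero multiple of an exponential.

If $a_j=\varphi_j(z)$ for all but finitely many $j$, then $\delta_z-\alpha$ has a smooth density. This forces $\alpha=\delta_z$, which contradicts $z\in Z_\alpha$. Hence there is a set $I$ of $n$ indices $i\geq2$ with $a_i\neq\varphi_i(z)$. By (G3), the vectors $\nabla f_i=2(\varphi_i(z)-a_i)p_i$, $i\in I$, form a basis of $T_zM$.

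Let $\Sigma$ and $\Sigma'$ be the additive monoids generated by the $\mu_j$ and the $\mu_j'$. We know that $m\cdot\mu\in\Sigma'$ whenever $F_m\neq0$, and we show that every $\mu_j$ lies in $\Sigma'$. If $f_j(z)\neq0$, this follows from $\partial_jF(0)=f_j(z)$. If $f_j(z)=0$, then $f_j=(\varphi_j-\varphi_j(z))^2$ and $j\notin I$. The point $z$ is then critical for $f_1+s_jf_j$, with Hessian $H+2s_j\,p_j\otimes p_j$. On the $s_j$-axis, for $i\in I$,
\begin{align*}
\partial_i^2F&=-\ip{\nabla f_i}{(H+2s_j\,p_j\otimes p_j)^{-1}\nabla f_i}\\
&=-\ip{\nabla f_i}{H^{-1}\nabla f_i}
+\frac{2s_j\ip{\nabla f_i}{H^{-1}p_j}^2}{1+2s_j\ip{p_j}{H^{-1}p_j}}\,.
\end{align*}
Choose $i\in I$ with $\ip{\nabla f_i}{H^{-1}p_j}\neq0$. By (G3), every monomial $s_i^2s_j^k$ with $k\geq1$ occurs in $F$. Hence $2\mu_i+k\mu_j\in\Sigma'$ for all $k\geq1$. Taking differences, we see that $\mu_j$ is an integer combination of the $\mu_l'$. Its coefficients are unique by (G1), and letting $k\to\infty$ shows that they are non-negative. So $\mu_j\in\Sigma'$ in this case too.

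By symmetry, $\Sigma=\Sigma'$. The $\mu_j$ are precisely the indecomposable non-zero elements of $\Sigma$, so $\mu_j=\mu_j'$ for all $j$. Thus the spectra agree, and $F$ and $F'$ have the same Taylor series. By Weyl's law, the dimensions and volumes agree.

By \eqref{E:legendre}, the matrix $(\partial_i\partial_lF(0))_{i,l\in I}$ is invertible. It equals the corresponding matrix for $F'$, so the vectors $\nabla f_i'(z')$, $i\in I$, also form a basis. Restrict $x(s)$ and $x'(s)$ to $s\in\real^I$. Both are local diffeomorphisms, and we use them as charts. For $j\geq2$, the functions $f_j$ and $f_j'$ become the restrictions of $\partial_jF$ and $\partial_jF'$ to $\real^I$, so $f_j\equiv f_j'$. Finally, $f_1=F-\sum_{i\in I}s_if_i$ in this chart, and likewise for $f_1'$.
\end{proof}

\section{Spectral Data at a Point} \label{S:point}

Proposition \ref{P:jets} recovers the Taylor series of $(\varphi_j-a_j)^2+v_j$. The constants $a_j$ and $v_j$ are still unknown, and so is the metric in the chart. We first separate these unknowns, and then pass from one point to the whole manifold.

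\subsection{From Signals to Eigenfunctions}

We need an identity for power series. Let $L$ be a Laplace--Beltrami operator near $0\in\real^n$, and let $|\cdot|_L$ be the norm of its metric. If $AB\equiv c$ for a constant $c$, and $B\not\equiv0$, then for every $\lambda\in\real$
\begin{equation} \label{E:reciprocal}
B^3(L+\lambda)A\equiv c\,\big(2|dB|_L^2-B\,LB+\lambda B^2\big)\,.
\end{equation}
Indeed, $A\equiv c/B$ if $c\neq0$, and $A\equiv0$ if $c=0$.

We also use two classical results. The first is the local Weyl law \cite{hormander68,sv}. One has $\sum_{\lambda_j\leq\Lambda}\varphi_j(x)^2=O(\Lambda^{n/2})$ uniformly in $x$. Moreover, in a chart with $g(0)=I$,
\begin{equation} \label{E:weyl}
\Lambda^{-(n+|\kappa|+|\eta|)/2}\sum_{\lambda_j\leq\Lambda}
\partial^\kappa\varphi_j(0)\,\partial^\eta\varphi_j(0)
\longrightarrow(2\pi)^{-n}\int_{|\xi|\leq1}(i\xi)^\kappa(-i\xi)^\eta\,d\xi
\end{equation}
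for all multi-indices $\kappa$ and $\eta$. The second result concerns non-zero tempered functions $w$ on $\real^n$ whose Fourier transforms have compact support. Such functions are real analytic. Let $\spc(w)$ be the convex hull of the support of $\widehat w$. It is symmetric about $0$ if $w$ is real. The theorem of supports \cite[Theorem 4.3.3]{hormander} states that
\begin{equation} \label{E:supports}
\spc(w_1w_2)=\spc(w_1)+\spc(w_2)\,.
\end{equation}

\begin{proposition} \label{P:laplacian}
Let $V$ and $V'$ be diffusion signals on isospectral manifolds. Suppose that $f_j\equiv f_j'$ for all $j\geq1$, in charts centered at $z$ and $z'$. Then the coefficients of $\Delta$ and $\Delta'$ in these charts have the same Taylor series at $0$.
\end{proposition}
\begin{proof}
After a common linear change of coordinates, we may assume that $g(0)=I$ and that both charts are defined near the ball $|x|\leq r_0$. Let $L_\eps$ and $L_\eps'$ be the operators $\eps^2\Delta$ and $\eps^2\Delta'$, written in the variable $y=x/\eps$. As $\eps\to0$, they converge to elliptic operators $L_0$ and $L_0'$ with constant coefficients, and $L_0$ is the Euclidean Laplacian.

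Suppose that the conclusion fails. Then there is an integer $m\geq0$ such that
\[
L_\eps'-L_\eps=\eps^mP_\eps\,,\qquad P_\eps\to P\neq0\,,
\]
with coefficients converging in $C^\infty_{\rm loc}$. The operator $P$ has order at most two, real polynomial coefficients, and no term of order zero. For some unit vector $\xi$, the function $Pe^{i\xi\cdot y}$ is a non-zero polynomial times $e^{i\xi\cdot y}$, so it is not constant. Choose a multi-index $\kappa\neq0$ such that the functional $\ell(u)=\partial^\kappa(Pu)(0)$ does not vanish on $e^{i\xi\cdot y}$.

\smallskip\noindent{\em Step 1: a high-frequency limit.}
Put $\eps_j=\lambda_j^{-1/2}$, $w_j(y)=\varphi_j(\eps_jy)$, $w_j'(y)=\varphi_j'(\eps_jy)$, and
\[
\nu_j^2=a_j^2+(a_j')^2+\int_{|y|<r_0/\eps_j}\frac{w_j^2+(w_j')^2}{(1+|y|)^{n+1}}\,dy\,.
\]
Consider the indices with $\Lambda<\lambda_j\leq4\Lambda$. In the variable $x$, the weight in the integral is at most $(4\Lambda)^{n/2}(1+\sqrt\Lambda\,|x|)^{-n-1}$, whose integral does not depend on $\Lambda$. Also $a_j^2\leq\int\varphi_j^2\,d\alpha$, and similarly for $a_j'$. By the uniform Weyl bound, the sum of $\nu_j^2$ over these indices is $O(\Lambda^{n/2})$. On the other hand, \eqref{E:weyl} and summation by parts give
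\[
\Lambda^{-n/2}\sum_{\Lambda<\lambda_j\leq4\Lambda}\ell(w_j)^2\longrightarrow
(2\pi)^{-n}\int_{1<|\xi|\leq2}\big|\ell(e^{i\xi\cdot y/|\xi|})\big|^2\,d\xi>0\,.
\]
Hence $|\ell(w_j)|/\nu_j$ is bounded away from zero along an infinite sequence of indices. Set
\[
u_j=w_j/\nu_j\,,\quad u_j'=w_j'/\nu_j\,,\quad b_j=a_j/\nu_j\,,\quad b_j'=a_j'/\nu_j\,.
\]
We have $(L_{\eps_j}+1)u_j=0$ and $(L_{\eps_j}'+1)u_j'=0$. By elliptic estimates, along a subsequence, $u_j\to u$ and $u_j'\to u'$ in $C^\infty_{\rm loc}(\real^n)$, while $b_j\to b$ and $b_j'\to b'$. The limits satisfy the weighted $L^2$ bound, so they are tempered. They solve $(L_0+1)u=0$ and $(L_0'+1)u'=0$. Thus $\widehat u$ is supported on the unit sphere and $\widehat{u'}$ on an ellipsoid. Since $\ell(u)\neq0$,
\begin{equation} \label{E:nonconstant}
u\neq0\quad\text{and}\quad Pu\text{ is not constant.}
\end{equation}

\noindent{\em Step 2: the two limits agree.}
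Define
\[
A_j=(u_j-b_j)-(u_j'-b_j')\,,\qquad B_j=(u_j-b_j)+(u_j'-b_j')\,.
\]
The hypothesis $f_j\equiv f_j'$ says that $A_jB_j\equiv c_j$ for some constant $c_j$. The limits $A$ and $B$ are analytic, so $AB$ is constant on $\real^n$. If this constant were non-zero, \eqref{E:supports} would give $\spc(A)=\spc(B)=\{0\}$. Then $\widehat u$ would be supported at the origin as well as on the unit sphere, contradicting $u\neq0$. Hence $A=0$ or $B=0$. Changing the signs of the $\varphi_j'$ exchanges $A$ and $B$, so we may assume that $A=0$ and $B=2(u-b)$. In particular, $\spc(B)$ contains a unit vector.

With $k_j=b_j'-b_j$, we have
\begin{equation} \label{E:difference}
(L_{\eps_j}'+1)A_j=\eps_j^mP_{\eps_j}u_j+k_j\,.
\end{equation}
If $m=0$, the limit of this equation contradicts \eqref{E:nonconstant}. Thus $m\geq1$ and $L_0'=L_0$.

\smallskip\noindent{\em Step 3: the next order.}
For large $j$, \eqref{E:reciprocal} and \eqref{E:difference} give
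\[
B_j^3\,\big(\eps_j^mP_{\eps_j}u_j+k_j\big)\equiv
c_j\big(2|dB_j|^2_{L'_{\eps_j}}-B_j\,L'_{\eps_j}B_j+B_j^2\big)\,.
\]
Divide by the length of the vector $(\eps_j^m,k_j,c_j)$, and pass to a subsequence along which the normalized vector tends to a unit vector $(\theta,k,c)$. Since $L_0B=-B-2b$, analyticity yields the identity
\begin{equation} \label{E:cubic}
B^3\,(\theta Pu+k)=2c\,\big(|\nabla B|^2+B^2+bB\big)\qquad\text{on }\real^n\,.
\end{equation}
The Fourier transform of the right side is supported in $2\spc(B)$. If $\theta Pu+k\neq0$, then \eqref{E:supports} gives $3\spc(B)\subseteq2\spc(B)$, which is false. So $\theta Pu+k=0$. By \eqref{E:nonconstant}, $\theta=k=0$, and therefore $c\neq0$.

Now \eqref{E:cubic} implies $B(B+b)\leq0$. Thus $u=b+B/2$ takes all its values between $b/2$ and $b$, and does not change sign. Choose a Schwartz function that is positive almost everywhere and has Fourier transform supported in $|\xi|<1/2$. Its integral against $u$ is zero, so $u=0$. This contradicts \eqref{E:nonconstant}.
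\end{proof}

\begin{corollary} \label{C:eigen}
In the setting of Proposition \ref{P:laplacian}, suppose that $M$ is spectrally generic and $z\in Z$. Then, after changing the signs of some $\varphi_j'$, we have $\varphi_j\equiv\varphi_j'$ and $a_j=a_j'$ for all $j\geq1$.
\end{corollary}
\begin{proof}
Fix $j$, and let $A$ and $B$ be the difference and the sum of $\varphi_j-a_j$ and $\varphi_j'-a_j'$. Then $AB\equiv c$, where $c=v_j'-v_j$. By Proposition \ref{P:laplacian}, the Taylor series of $(\Delta+\lambda_j)A$ and $(\Delta+\lambda_j)B$ are constant.

Suppose that $c\neq0$. By \eqref{E:reciprocal}, the Taylor series of $|\nabla B|^2$ is that of a polynomial in $B$. Since $\varphi_j\equiv a_j+(B+c/B)/2$, both $\varphi_j$ and $|\nabla\varphi_j|^2$ are, to infinite order, functions of $B$. Hence
\[
(\nabla^2\varphi_j)\nabla\varphi_j\wedge\nabla\varphi_j
=\tfrac12\nabla|\nabla\varphi_j|^2\wedge\nabla\varphi_j\equiv0\,.
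\]
For $j\geq2$, the value at $z$ contradicts (G3). For $j=1$, the quadratic term gives $H_z^2x\wedge H_zx=0$ for all $x$. Then the invertible map $H_z$ is scalar, which contradicts (G2).

Thus $c=0$, and so $A\equiv0$ or $B\equiv0$. After a change of sign, $\varphi_j-a_j\equiv\varphi_j'-a_j'$. Applying the Laplacian gives $\varphi_j\equiv\varphi_j'$, and then $a_j=a_j'$.
\end{proof}

\subsection{A One-Point Inverse Spectral Theorem}

No genericity is assumed in this subsection. A smooth function is {\em flat} at a point if its Taylor series there is zero. We use two unique continuation theorems for smooth solutions $w$ of the wave equation $\partial_t^2w=\Delta w$ on $M\times\real$.
\begin{itemize}
\item[(i)] (Lebeau \cite{lebeau}; see also \cite{vessella}.) If $w$ vanishes to infinite order along $\{x\}\times(-r,r)$, then it vanishes in a neighborhood of this segment.
\item[(ii)] (Tataru \cite{tataru}; see also \cite{kkl}.) If $w$ vanishes on $\Omega\times(-r,r)$, where $\Omega$ is open and non-empty, then $w(y,t)=0$ whenever $d_M(y,\Omega)<r-|t|$.
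\end{itemize}
Here $d_M$ is the geodesic distance. For isospectral manifolds with chosen eigenbases, let $U\colon L^2(M)\to L^2(M')$ be the unitary operator with $U\varphi_j=\varphi_j'$. It intertwines the Laplacians, so it restricts to a topological isomorphism $C^\infty(M)\to C^\infty(M')$.

\begin{lemma} \label{L:distance}
Suppose that $x\in M$ and $x'\in M'$ have the property that a smooth function $u$ is flat at $x$ if and only if $Uu$ is flat at $x'$. Then, for every bounded Borel function $\theta$, the operator $U$ intertwines multiplication by $\theta(d_M(x,\cdot))$ with multiplication by $\theta(d_{M'}(x',\cdot))$.
\end{lemma}
\begin{proof}
A smooth function $u$ vanishes on the ball $B(x,r)$ if and only if $\cos(t\sqrt{-\Delta})\,u$ is flat at $x$ for all $|t|<r$. One implication is the finite speed of propagation, and the other follows from (i) and (ii). Since $U$ intertwines the wave propagators, $u$ vanishes on $B(x,r)$ if and only if $Uu$ vanishes on $B(x',r)$. Taking closures, we find that $U$ maps $L^2(\{d_M(x,\cdot)>r\})$ onto $L^2(\{d_{M'}(x',\cdot)>r\})$ for every $r>0$. Thus $U$ intertwines the spectral projections of the two operators of multiplication by distance.
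\end{proof}

\begin{theorem}[One-Point Inverse Spectral Theorem] \label{T:point}
Let $M$ and $M'$ be closed, connected, isospectral manifolds. Suppose that $\varphi_j\equiv\varphi_j'$ for all $j\geq0$, in charts centered at some points $z\in M$ and $z'\in M'$. Then there is an isometry $h\colon M\to M'$ such that $\varphi_j=\varphi_j'\circ h$ for all $j$.
\end{theorem}
\begin{proof}
Eigenfunction expansions of smooth functions converge in $C^\infty$, so $Uu\equiv u$ for every smooth $u$. The case $j=0$ gives $U1=1$. Since $\Delta'Uu=U\Delta u\equiv\Delta u$, the two metrics agree at the origin, and we may assume that both equal $I$ there. We replace the charts by normal coordinates tangent to them. This does not alter the lowest-order term of any Taylor series. Write the volume measures as $\Theta\,dx$ and $\Theta'\,dx$, so that $\Theta(0)=\Theta'(0)=1$.

Let $2r$ be smaller than both injectivity radii, and identify $B(z,r)$ and $B(z',r)$ with the ball $\mathbb{B}=\{|x|<r\}$. Choose a smooth function $\theta(s)$ that equals $s^2/4$ for $s\leq r$ and is constant for $s\geq2r$. Consider the commutator $D=[\Delta,\theta(d_M(z,\cdot))]$ and its counterpart $D'$. By Lemma \ref{L:distance}, $UD=D'U$ and $U1_{\mathbb{B}}=1_{\mathbb{B}}U$. By the Gauss lemma, on $\mathbb{B}$ we have $D=X+\frac12\dv X$, where $X=\sum x_i\partial_i$. In other words,
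\[
D=\Theta^{-1/2}\,(X+n/2)\,\Theta^{1/2}\,,
\]
and similarly for $D'$.

Let $p$ be a non-zero homogeneous polynomial of degree $m$, and take $u\in C^\infty(M)$ with $u=\Theta^{-1/2}p$ on $\mathbb{B}$. Then $(D-m-n/2)u$ vanishes on $\mathbb{B}$, and hence so does $(D'-m-n/2)Uu$. The smooth function $q=(\Theta')^{1/2}Uu$ thus satisfies $Xq=mq$ on $\mathbb{B}$, so it is a homogeneous polynomial of degree $m$. Comparing lowest-order terms gives $q=p$. Polynomials are dense in $L^2(\mathbb{B})$, so $Uu=(\Theta/\Theta')^{1/2}u$ on $\mathbb{B}$ for every $u\in L^2(M)$. Taking $u=1$ shows that $\Theta=\Theta'$. Therefore
\[
Uu=u\quad\text{on }\mathbb{B}\,,\qquad\text{for all }u\in L^2(M)\,.
\]

We finish with the algebra of distance functions, an idea from the boundary control method (cf.\,\cite{bd}). Lemma \ref{L:distance} now applies at every $x\in\mathbb{B}$. The functions $d_M(x,\cdot)$, $x\in\mathbb{B}$, separate the points of $M$. To see this, suppose that $d_M(\cdot,y_1)=d_M(\cdot,y_2)$ on $\mathbb{B}$, and choose $x\in\mathbb{B}\setminus\{y_1,y_2\}$ outside both cut loci. The value and the gradient of the distance at $x$ determine the endpoint of the minimizing geodesic, so $y_1=y_2$. By the Stone--Weierstrass theorem, these functions and the constants generate $C(M)$, and likewise on $M'$.

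Conjugation by $U$ is therefore an isomorphism between the algebras of multiplication operators $C(M)$ and $C(M')$. It has the form $f\mapsto f\circ h^{-1}$ for a homeomorphism $h\colon M\to M'$. Since $U1=1$, we have $Uf=f\circ h^{-1}$. As $U$ and $U^{-1}$ preserve smoothness, $h$ is a diffeomorphism. It intertwines the Laplacians, so it is an isometry.
\end{proof}

\section{Reconstruction of Manifolds and Measures} \label{S:main}

In this section, $V$ and $V'$ are diffusion signals of $\alpha\in\borel(M)$ and $\alpha'\in\borel(M')$, and both manifolds are spectrally generic. We say that $(M,\alpha)$ and $(M',\alpha')$ are {\em isomorphic} if there is an isometry $h\colon M\to M'$ with $h_\ast\alpha=\alpha'$.

\begin{proposition} \label{P:branch}
If $\lambda_1=\lambda_1'$ and $c_z\approx c'_{z'}$ for one pair of critical branches, then $(M,\alpha)$ and $(M',\alpha')$ are isomorphic.
\end{proposition}
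\begin{proof}
By Proposition \ref{P:jets} and Corollary \ref{C:eigen}, the manifolds are isospectral, and we may choose charts and signs so that $\varphi_j\equiv\varphi_j'$ and $a_j=a_j'$ for $j\geq1$. The same holds for $j=0$ because the volumes agree. Theorem \ref{T:point} gives an isometry $h$ with $\varphi_j=\varphi_j'\circ h$. Then
\[
\int\varphi_j'\,d(h_\ast\alpha)=a_j=a_j'=\int\varphi_j'\,d\alpha'
\]
for all $j$. The eigenfunctions span a dense subspace of $C(M')$, so $h_\ast\alpha=\alpha'$.
\end{proof}

\begin{theorem}[Completeness of Persistent Homology] \label{T:complete}
Let $M$ and $M'$ be spectrally generic, labeled so that $\lambda_1\leq\lambda_1'$, and let $n=\dim M$. Suppose that $\alpha$ is not a point mass. If $(M,\alpha)$ and $(M',\alpha')$ are not isomorphic, then there is $C>0$ such that
\[
d_B\big(\gamma_\alpha^{n-1}(t),\gamma_{\alpha'}^{n-1}(t)\big)\geq e^{-Ct}
\qquad\text{for all }t\geq C\,.
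\]
In particular, if the two diagrams agree for an unbounded set of values of $t$, then $(M,\alpha)$ and $(M',\alpha')$ are isomorphic.
\end{theorem}
\begin{proof}
If no such $C$ exists, then for each integer $k$ there is $t_k\geq k$ at which the distance is less than $e^{-kt_k}$. Apply Lemma \ref{L:bar} and Proposition \ref{P:branch}.
\end{proof}

For the Fr\'echet signal \eqref{E:frechet}, isomorphic pairs have equal paths. Theorem \ref{T:complete} thus gives the dichotomy stated in the Introduction. It also gives a converse to the stability theorem of \cite{hmm}.

\begin{corollary} \label{C:embedding}
Let $M$ be spectrally generic, and use the Fr\'echet signal. Let $\alpha_k,\alpha\in\borel(M)$, where $\alpha$ is not a point mass. Then $\alpha_k\to\alpha$ in the $2$-Wasserstein distance if and only if $\gamma_{\alpha_k}^{n-1}\to\gamma_\alpha^{n-1}$ in the bottleneck distance, uniformly on compact subsets of $(0,\infty)$.
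\end{corollary}
\begin{proof}
The forward implication is proven in \cite[Section 5]{hmm}. Conversely, $\borel(M)$ is compact, and by the forward implication every limit point $\alpha'$ of the sequence has the same path as $\alpha$. By Theorem \ref{T:complete} and Lemma \ref{L:rigid}, $\alpha'=\alpha$.
\end{proof}

Point masses were excluded only because trimming may hide the maximum of a signal. The maximum itself determines every measure.

\begin{corollary} \label{C:max}
Let $M$ and $M'$ be spectrally generic.
\begin{itemize}
\item[(i)] If $\max V_t=\max V_t'$ for an unbounded set of values of $t$, then $(M,\alpha)$ and $(M',\alpha')$ are isomorphic.
\item[(ii)] If $\max_xK_t(x,x)=\max_{x'}K_t'(x',x')$ for an unbounded set of values of $t$, then $M$ and $M'$ are isometric.
\end{itemize}
\end{corollary}
\begin{proof}
(i) We have $e^{2\lambda_1t}\max V_t\to\max f_1>v_1\geq0$, and similarly for $V'$. Hence $\lambda_1=\lambda_1'$. By \eqref{E:branches}, $\max W_t$ and $\max W_t'$ lie on critical branches for large $t$. Some pair of branches therefore agrees on an unbounded set, and Proposition \ref{P:branch} applies.

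(ii) Letting $t\to\infty$ shows that the volumes agree. Apply (i) to the signals $K_{2t}(x,x)-1/\vol(M)$ and $K'_{2t}(x',x')-1/\vol(M')$.
\end{proof}

\section{Summary and Discussion} \label{S:final}

We showed that the heat kernel descriptor of Hang, M\'emoli and Mio loses no information on a residual class of Riemannian manifolds. The large-scale behavior of one bar determines the spectrum and the Taylor series of all eigenfunctions at a point. These determine the manifold, and the same bar yields all Fourier coefficients of the measure. The results hold equally for the kernel distance and the heat kernel signature.

The theorems have three limitations. First, both manifolds under comparison must be spectrally generic. The examples in the Introduction show that the hypothesis cannot be dropped altogether, but we do not know whether it is enough to impose it on one of the two. Second, the proof uses the quadratic structure of the case $p=2$, and the other orders considered in \cite{hmm} remain open. Third, the constant in \eqref{E:main} depends on the pair of spaces and is not effective. The argument reads fine geometry from exponentially small terms, so it does not provide a practical inversion procedure. A quantitative form of Corollary \ref{C:embedding} would probably have to use the diagrams at small and intermediate scales as well.

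\end{document}
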